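\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ccd}{cd}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bL}{\mathbf L}
\newcommand{\boh}{\mathbf h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fg}{\mathfrak g}
\newcommand{\hg}{\hat{\mathfrak g}}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
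\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\ga}[1]{\F_p[\![#1]\!]}
\newcommand{\hot}{\mathbin{\hat\otimes}}

\begin{document}
\title{Pro-$p$ groups of type FP and finite width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every countably based pro-$p$ group $B$ embeds in a pro-$p$ group $G$ of finite width
which is not $p$-adic analytic, has the cohomology of $B$ in all degrees $\geq 3$,
and is of type FP whenever $B$ is (cf.\ Thm.~A). In particular, for every prime $p$ there is a
finitely presented pro-$p$ group of cohomological dimension $2$ and of intermediate growth.
So the pro-$p$ analogue of Th.~Weigel's theorem on graded Lie algebras of type FP is false
(cf.\ Cor.~B). The growth and the subgroup growth of these groups are of the
smallest types possible for a non-analytic group (cf.\ Cor.~C). A dichotomy does hold
for the total cohomology of the dimension subgroups (cf.\ Thm.~D).
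\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}
The $p$-adic analytic groups can be recognized among the finitely generated pro-$p$ groups $G$
by either of two growth functions. Let $I_G$ be the augmentation ideal of the completed
group algebra $\ga{G}$, put $a_n(G)=\dim(I_G^n/I_G^{n+1})$, and let $s_n(G)$ be the number of open
subgroups of index at most $n$. By the work of M.~Lazard, $a_n(G)$ is polynomially
bounded if $G$ is analytic, and is eventually at least $e^{c\sqrt n}$ for some $c>0$ otherwise
(cf.\ \cite{laz}, \cite{grig}). By theorems of A.~Lubotzky and A.~Mann and of A.~Shalev,
$s_n(G)$ is polynomially bounded if $G$ is analytic, and exceeds $n^{c\log n}$ infinitely often
otherwise (cf.\ \cite{luma}, \cite{sha}). The standard examples attaining these two lower bounds are
the congruence subgroups of $\mathrm{SL}_3(\ga{x})$ and the Nottingham group.
They contain torsion, so their cohomological dimension is infinite.

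For graded Lie algebras, cohomological finiteness rules out intermediate behaviour.
Th.~Weigel proved that an $\N$-graded Lie algebra of type FP which is generated in
degree $1$ either has finite dimension or grows exponentially (cf.\ \cite[Thm.~A]{wei}).
A related theorem for the Lie algebras of rational homotopy theory is due to
Y.~F\'elix, S.~Halperin and J.-C.~Thomas (cf.\ \cite{fht}).

Weigel's theorem was conceived as a counterpart of the growth theorems for groups, and it raises
the question whether it holds for pro-$p$ groups themselves. Call
\begin{equation}
\label{eq:ent}
\boh(G)=\textstyle\limsup_{n\to\infty}\sqrt[n]{a_n(G)}
\end{equation}
the {\it entropy} of $G$, and recall that $G$ is {\it of type FP} if $\F_p$ has a finite resolution by
finitely generated free $\ga{G}$-modules, or equivalently, if $H^\bullet(G,\F_p)$ is finite.
{\it Is a pro-$p$ group of type FP with $\boh(G)\leq 1$ necessarily $p$-adic analytic?}
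The answer is affirmative when the graded algebra $\gr\ga{G}$ is of type FP, because then
$\sum_n a_n(G)y^n$ is rational. The usual way of proving that a presentation defines a group of
finite cohomological dimension passes through such a graded algebra, as for J.~Labute's mild groups
(cf.\ \cite{lab}, and \cite{ham} for higher dimensions). To our knowledge no
finitely generated non-analytic pro-$p$ group of finite cohomological dimension and entropy $1$ has been known.

We show that such groups exist, and that they contain all other pro-$p$ groups of type FP.
Let $\gamma_n(G)$ denote the closed lower central series. One says that $G$ has {\it finite width} if the
orders of the groups $\gamma_n(G)/\gamma_{n+1}(G)$ are bounded. Our main result is the following
(cf.\ Thm.~\ref{thm:main}).

\begin{thmA}
Let $p$ be a prime, and let $B$ be a countably based pro-$p$ group. Then $B$ is a closed subgroup
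of a pro-$p$ group $G$ on $15$ generators with the following properties.
\begin{itemize}
\item[(a)] $G$ is not $p$-adic analytic, and $\gamma_n(G)/\gamma_{n+1}(G)$ is elementary abelian of rank
at most $225$ for all $n\geq1$.
\item[(b)] Restriction $H^i(G,M)\to H^i(B,M)$ is an isomorphism for all $i\geq 3$ and all finite
$\ga{G}$-modules $M$, and $\ccd(G)=\max\{2,\ccd(B)\}$.
\item[(c)] If $B$ is finitely presented, of type FP$_\infty$ or of type FP, then so is $G$.
\end{itemize}
\end{thmA}

The closest earlier result is R.~Camina's theorem that every countably based pro-$p$ group embeds in the
Nottingham group (cf.\ \cite{cam}). That group has finite width, but the embedding retains
nothing of the cohomology of $B$. Taking $B=\Z_p^d$ in Theorem~A answers the question above.

\begin{corB}
For every prime $p$ and every $d\geq 2$ there is a pro-$p$ group $G$ of type FP with $\ccd(G)=d$ and
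$\boh(G)=1$ which is not $p$-adic analytic.
\end{corB}

The condition $d\geq2$ is necessary, as groups of cohomological dimension $1$ are free.
Moreover, type FP does not improve the type of either of the two classical lower bounds
(cf.\ Prop.~\ref{prop:growth} and \ref{prop:subgr}).

\begin{corC}
The groups $G$ in Theorem~A and Corollary~B can be chosen such that, for some $c,c'>0$ and all large $n$,
\begin{equation}
e^{c\sqrt n}\leq a_n(G)\leq e^{c'\sqrt n},\qquad n^{c\log n}\leq s_n(G)\leq n^{c'\log n},
\end{equation}
and such that every open subgroup has finite abelianization and entropy $1$.
\end{corC}

Golod--Shafarevich groups have entropy greater than $1$ (cf.\ \cite{ersh:gs}). Thus there are
finitely presented non-analytic pro-$p$ groups of cohomological dimension $2$ in which no open subgroup
is a Golod--Shafarevich group.

A version of Weigel's dichotomy survives if one measures the cohomology in all degrees.
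Let $D_n(G)=G\cap(1+I_G^n)$ denote the {\it dimension subgroups} (cf.\ \S\ref{ss:total}).

\begin{thmD}
Let $G$ be a pro-$p$ group of type FP, let $d=\ccd(G)$, and put $\beta_n=\dim H^\bullet(D_n(G),\F_p)$.
If $G$ is $p$-adic analytic, then $(\beta_n)_{n\geq1}$ is bounded. Otherwise
$\beta_n\geq p^{\lfloor n/(2(d+1)^2)\rfloor}$ for all $n\geq 1$.
\end{thmD}

Theorem~A is proved in three steps. In \S\ref{s:lie} we show that a Lie algebra generated in degree $1$
which agrees up to degree $6$ with the positive current algebra of a finite-dimensional perfect Lie algebra
has finite width. In \S\ref{s:twist} we deform a linear
group over $\ga{x}$ with an infinite central subgroup $C$ into a group $H$ with the same graded Lie algebra,
in which $C$ contains a free $\ga{H/C}$-module of infinite rank. In \S\ref{s:asph} we
multiply the relators of $H$ of low degree by basis elements of this module.
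The width remains finite by the first step, and the new presentation is aspherical by the second.

\section{Graded Lie algebras of finite width}
\label{s:lie}
In this section $\F$ is any field, and $\fp$ is a finite-dimensional $\F$-Lie algebra with
$[\fp,\fp]=\fp$. The $\N$-graded Lie algebra
\begin{equation}
\label{eq:cur}
\fg=\fp\otimes x\F[x],\qquad \fg_n=\fp\otimes x^n,
\end{equation}
satisfies $[\fg_i,\fg_j]=\fg_{i+j}$. Let $\hg$ be the quotient of the free Lie algebra on $\fg_1$
by the ideal generated by the relations of $\fg$ of degree at most $6$, and let $\fn$ be
the kernel of the surjection $\hg\to\fg$. Thus $\fn_i=0$ for $i\leq 6$.
The next proposition says that $\fg$ is finitely presented up to a central extension.
For the Lie algebra of the Nottingham group this phenomenon was found by A.~Caranti (cf.\ \cite{car}).

\begin{prop}
\label{prop:central}
The ideal $\fn$ is central in $\hg$.
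\end{prop}

\begin{proof}
We prove by induction on $n$ that $[\fn_i,\hg_j]=0$ whenever $i+j=n$. This is clear for $n\leq 7$,
so let $n\geq 8$. For $j\geq 2$ it follows from $\hg_j=[\hg_1,\hg_{j-1}]$, the Jacobi identity and
the induction hypothesis. It remains to show that $[\hg_1,\fn_{n-1}]=0$.

For $a\in\fp$ let $a(i)\in\hg_i$ denote any preimage of $a\otimes x^i$. By the case just treated,
\begin{equation}
\omega_i(a,b)=[a(i),b(n-i)]\in\hg_n,\qquad 2\leq i\leq n-2,
\end{equation}
does not depend on the choice of preimages, and so is bilinear in $a,b\in\fp$. Fix $a,b,c\in\fp$ and put
\[
f(i)=\omega_i(a,[b,c]),\qquad g(i)=\omega_i(b,[c,a]),\qquad h(i)=\omega_i(c,[a,b]).
\]
The Jacobi identity gives $f(i)+g(j)+h(k)=0$ if $i+j+k=n$ and $i,j,k\geq2$.
Now let $j+k=n-1$ with $j,k\geq 3$. Adding the equations for $(2,j-1,k)$ and $(2,j,k-1)$ and
subtracting the one for $(3,j-1,k-1)$, we get
\[
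2f(2)-f(3)+g(j)+h(k)=0.
\]
The Jacobi identity for $a(1)$, $b(j)$, $c(k)$ therefore reads
\[
[a(1),[b(j),c(k)]]=-g(j)-h(k)=(2\omega_2-\omega_3)(a,[b,c]).
\]
For $y\in\hg_{n-1}$ let $\bar y\otimes x^{n-1}$ be its image in $\fg$. We have shown that
\begin{equation}
\label{eq:key}
[a(1),y]=(2\omega_2-\omega_3)(a,\bar y)
\end{equation}
for all $y\in[\hg_j,\hg_k]$ with $j+k=n-1$ and $j,k\geq 3$. Since
$\hg_{n-2}=[\hg_3,\hg_{n-5}]+\fn_{n-2}$, and $[\hg_1,\fn_{n-2}]=0$ by induction, one has
\[
\hg_{n-1}=[\hg_1,\hg_{n-2}]=[\hg_4,\hg_{n-5}]+[\hg_3,\hg_{n-4}].
\]
As $n-5\geq3$, \eqref{eq:key} holds for all $y\in\hg_{n-1}$. Its right-hand side vanishes for $y\in\fn_{n-1}$.
\end{proof}

\begin{cor}
\label{cor:width}
Let $\bL$ be an $\N$-graded Lie algebra generated in degree $1$ such that
$\bL/\bL_{\geq7}\simeq\fg/\fg_{\geq 7}$ as graded Lie algebras.
Then $\dim(\bL_n)\leq\dim(\fp)^2$ for all $n\geq1$, and
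\begin{equation}
\label{eq:bal}
\bL_{i+j+1}=[\bL_{i+1},\bL_j]+[\bL_i,\bL_{j+1}]\qquad\text{for all $i,j\geq 1$.}
\end{equation}
\end{cor}

\begin{proof}
As $\bL$ is a quotient of $\hg$, we may assume that $\bL=\hg$. By Proposition~\ref{prop:central}
the bracket induces a surjection $\fg_1\otimes\fg_{n-1}\to\hg_n$ for $n\geq2$, which gives the bound.
Moreover, $\hg_{i+j}=[\hg_i,\hg_j]+\fn_{i+j}$. Hence $\hg_{i+j+1}=[\hg_1,[\hg_i,\hg_j]]$, and
\eqref{eq:bal} follows from the Jacobi identity.
\end{proof}

\section{Twisted congruence groups}
\label{s:twist}
From now on $p$ is a fixed prime. Subgroups of profinite groups are closed, homomorphisms are continuous,
and generation is meant topologically.

Put $R=\ga{x}$ and $\fm=xR$. For $n\geq1$ let $\cN_n$ be the group of automorphisms of $R$ which act
trivially on $R/\fm^{n+1}$. The pro-$p$ group $\cN=\cN_1$ is the {\it Nottingham group}. One has
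\begin{equation}
\label{eq:depth}
\tau(f)\equiv f\pmod{\fm^{i+j}}\qquad\text{for $\tau\in\cN_i$, $f\in\fm^j$.}
\end{equation}

\subsection{Finite subgroups of the Nottingham group}
\label{ss:nott}
The first lemma is a form of the approximation argument behind the embedding theorems of Camina \cite{cam}
and I.~Fesenko \cite{fes}. The norm computation comes from the theory of fields of norms (cf.\ \cite{win}).

\begin{lem}
\label{lem:approx}
Let $\Gamma$ be a finite $p$-group, let $\phi\colon\Gamma\to\cN$ be a homomorphism, and let $m\geq1$.
Then there is an injective homomorphism $\phi'\colon\Gamma\to\cN$ with $\phi'\equiv\phi\pmod{\cN_m}$.
\end{lem}

\begin{proof}
Proceeding along a chief series of $\Gamma$ through $\ker(\phi)$, we may assume that $Z=\ker(\phi)$
has order $p$, and hence is central. Let $K=\F_p(\!(x)\!)$, and let $K_0$ be the fixed field of $\phi(\Gamma)$.
It is a local field of characteristic $p$, and $\Gal(K/K_0)=\Gamma/Z$. Let $\cG\subseteq\cG_0$ be
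the absolute Galois groups of $K$ and $K_0$.

By Artin--Schreier theory, $H^2(\cG_0,Z)=0$ and $\Hom(\cG_0,Z)$ is infinite. So $\cG_0\to\Gamma/Z$ lifts to a
homomorphism $\psi\colon\cG_0\to\Gamma$, and $\psi\chi$ is another lift for each $\chi\in\Hom(\cG_0,Z)$.
The kernel of $\Hom(\cG_0,Z)\to\Hom(\cG,Z)$ is finite. Hence the restrictions of the lifts to $\cG$
define infinitely many cyclic extensions $K'/K$ of degree $p$. Each such $K'$ is Galois over $K_0$ with
group $\Gamma$, and $\Gamma$ acts on the subfield $K$ by $\phi$.

Every cyclic extension of $K$ of degree $p$ is given by an equation $Y^p-Y=f(x^{-1})$, where the polynomial
$f$ over $\F_p$ is constant or has degree $t$ prime to $p$. In the second case the extension is totally ramified with
ramification break $t$ (cf.\ \cite[Chap.~IV, \S2]{ser:loc}). There are only finitely many polynomials of bounded
degree, so we may choose $K'$ totally ramified with $t\geq pm$.

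Let $y_0$ be a uniformizer of $K'$. Then $z(y_0)\equiv y_0\pmod{y_0^{t+1}}$ for $z\in Z$. So the
uniformizer $x_0=\prod_{z\in Z}z(y_0)$ of $K$ is congruent to $y_0^p$ modulo $y_0^{p+t}$.
Write $x=h(x_0)$ with $h\in\ga{T}$, and put $y=h(y_0)$. Then $K'=\F_p(\!(y)\!)$, and
$y^p=h(y_0^p)\equiv x\pmod{y^{p+t}}$. For $g\in\Gamma$ write $g(y)=f_g(y)$ with $f_g\in\ga{T}$. Then
\[
\phi(g)(x)\equiv g(y)^p=f_g(y^p)\equiv f_g(x)\pmod{y^{p+t}}.
\]
As $p+t\geq p(m+1)$, this gives $\phi(g)(x)\equiv f_g(x)\pmod{\fm^{m+1}}$. We obtain $\phi'$ by
transporting the faithful action of $\Gamma$ on $\ga{y}$ to $R$ via $y\mapsto x$.
\end{proof}

\begin{lem}
\label{lem:free}
Let $\Gamma\subseteq\cN$ be a finite subgroup, let $w_1,\ldots,w_n\in R$, and let $m\geq1$. Then there are
$w_j'\equiv w_j\pmod{\fm^m}$ such that $w'_1,\ldots,w'_n$ are linearly independent over $\F_p[\Gamma]$.
\end{lem}

\begin{proof}
The $\F_p[\Gamma]$-module $W$ generated by the $w_j$ is finite. Increasing $m$, we may assume that $W\cap\fm^m=0$.
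Let $\theta$ generate a normal basis of $K=\F_p(\!(x)\!)$ over $K^\Gamma$, and let $\varpi$ be a uniformizer of $K^\Gamma$.
The elements $u_j=\varpi^{s+j}\theta$ are linearly independent over $\F_p[\Gamma]$, and they lie in $\fm^m$ for large $s$.
Put $w_j'=w_j+u_j$. If $\sum_j\lambda_jw_j'=0$, then $\sum_j\lambda_ju_j\in W\cap\fm^m=0$, and so all $\lambda_j$ vanish.
\end{proof}

\subsection{Twistings}
\label{ss:twist}
Let $P\subseteq\mathrm{SL}_5(R)$ be the group of all matrices
\begin{equation}
\label{eq:P}
\begin{pmatrix}1&u&w\\0&A&v\\0&0&1\end{pmatrix}\equiv 1\pmod{\fm},\qquad A\in\mathrm{SL}_3(R),
\end{equation}
where $u$ is a row and $v$ is a column of length $3$. Let $P_n$ consist of those which are congruent to $1$ modulo $\fm^n$.
As in H.~Abels' group (cf.\ \cite{abels}), the corner
\[
C=\{\,1+we_{15}\mid w\in\fm\,\}\simeq(\fm,+)
\]
is a central subgroup. The graded Lie algebra $\bigoplus_n P_n/P_{n+1}$ is $\fg=\fp\otimes x\F_p[x]$, where
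$\fp\subseteq\mathfrak{sl}_5(\F_p)$ consists of the matrices whose first column and last row vanish.
One has $\dim(\fp)=15$. Moreover, $\fp$ is perfect for every $p$: each $e_{ij}\in\fp$, $i\neq j$, equals
$[e_{ik},e_{kj}]$ for $k\in\{2,3,4\}\setminus\{i,j\}$, and $e_{ii}-e_{jj}=[e_{ij},e_{ji}]$ for distinct $i,j\in\{2,3,4\}$.

The group $\cN$ acts on $P$ entrywise and preserves $P_n$ and $C$. We use this action to deform the group law of $P$.
Non-linear deformations of congruence subgroups of $\mathrm{SL}_2(R)$ inside $\cN$ were
constructed by M.~Ershov in \cite{ersh:new}. A {\it twisting} is a continuous map
$\sigma\colon P\to\cN$, $a\mapsto\sigma_a$, such that
\begin{itemize}
\item[(T1)] $\sigma_{a\sigma_a(b)}=\sigma_a\sigma_b$ for all $a,b\in P$;
\item[(T2)] $\sigma_a\in\cN_{n+1}$ for all $a\in P_n$, $n\geq1$;
\item[(T3)] $\sigma_c=1$ for all $c\in C$.
\end{itemize}
By (T1), the graph $\{(a,\sigma_a)\mid a\in P\}$ is a closed subsemigroup, and hence a subgroup, of the pro-$p$ group
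$P\rtimes\cN$. We denote it by $H=H(\sigma)$, and identify it with the space $P$ endowed with the product
\begin{equation}
a*b=a\,\sigma_a(b).
\end{equation}
Then $\sigma\colon H\to\cN$ is a homomorphism. We write $H_n$ for $P_n$ regarded as a subset of $H$.

\begin{prop}
\label{prop:twist}
Let $\sigma$ be a twisting, and let $H=H(\sigma)$.
\begin{itemize}
\item[(a)] $H_n=\gamma_n(H)$, and $\bigoplus_nH_n/H_{n+1}\simeq\fg$ as graded Lie algebras.
\item[(b)] $C$ is an elementary abelian normal subgroup of $H$, and $Q=H/C$ acts on $C\simeq\fm$ through $\sigma$.
\item[(c)] $\gamma_n(Q)/\gamma_{n+1}(Q)$ has order $p^{14}$, and $\gamma_n(Q)/\gamma_{2n}(Q)$ is elementary abelian
of rank $14n$. In particular, $Q$ is not $p$-adic analytic.
\end{itemize}
\end{prop}

\begin{proof}
(a) By (T2), $H_n$ is the kernel of $H\to(P/P_n)\rtimes(\cN/\cN_{n+1})$, so it is a normal subgroup.
As $\cN$ acts trivially on $P_n/P_{n+1}$, the identity map induces an isomorphism $H_n/H_{n+1}\simeq P_n/P_{n+1}$.
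For $a\in P_i$ and $b\in P_j$, (T2) and \eqref{eq:depth} give
\begin{equation}
\label{eq:close}
a*b\equiv ab,\qquad b*a\equiv ba\pmod{P_{i+j+1}}.
\end{equation}
The commutator $c$ of $a$ and $b$ in $H$ is defined by $a*b=(b*a)*c$. Hence
$\sigma_{b*a}(c)\equiv a^{-1}b^{-1}ab\pmod{P_{i+j+1}}$. It follows that $c\in P_{i+j}$, and that $c$ is itself congruent to
$a^{-1}b^{-1}ab$ modulo $P_{i+j+1}$. So the filtration $(H_n)$ has graded Lie algebra $\fg$.
Since $\fg$ is generated in degree $1$, this filtration is the lower central series.

(b) By (T3) the two products agree on $C$. As $C$ is central in $P$, conjugation by $(a,\sigma_a)$ maps
$(c,1)$ to $(\sigma_a(c),1)$.

(c) The image of $C\cap H_n$ in $\fg_n$ is spanned by $e_{15}\otimes x^n$, which gives the order.
By \eqref{eq:close}, $H_n/H_{2n}$ is isomorphic to the elementary abelian group $P_n/P_{2n}$.
Finally, $p$-adic analytic pro-$p$ groups have finite rank (cf.\ \cite{ddms}).
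\end{proof}

\subsection{A twisting with large free submodules}
\label{ss:generic}
For a twisting $\sigma$ put $\Gamma_n(\sigma)=H/CH_n=Q/\gamma_n(Q)$. Since $a*(CP_n)=aCP_n$, the underlying set of this
finite group is $P/CP_n$. Its group law depends only on $\sigma$ modulo $\cN_n$.
We say that $\sigma$ has {\it level} $n$ if the kernel of $\sigma\colon H\to\cN$ is $CH_n$. In this case
$\sigma$ embeds $\Gamma_n(\sigma)$ in $\cN$. The trivial twisting has level $1$.

\begin{lem}
\label{lem:lift}
Let $\sigma$ be a twisting of level $n$, and let $m\geq n+1$. Then there is a twisting $\sigma'$ of level $n+1$
with $\sigma'\equiv\sigma\pmod{\cN_m}$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:approx} to the homomorphism $\phi\colon\Gamma_{n+1}(\sigma)\to\cN$ induced by $\sigma$, and put
$\sigma'_a=\phi'(aCP_{n+1})$. As $a\sigma'_a(b)\equiv a\sigma_a(b)\pmod{P_{n+1}}$ and $\phi'$ is a homomorphism, (T1) holds.
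For $a\in P_i$, $i\leq n$, one has $\sigma_a'\in\cN_{i+1}\cN_m=\cN_{i+1}$. Finally, $\sigma'_a=1$ if, and only if,
$a\in CP_{n+1}$. This gives the rest of (T2), as well as (T3) and the level.
\end{proof}

Let $Q$ be a pro-$p$ group. A finite or null sequence $(w_j)_{j\in J}$ in a profinite $\ga{Q}$-module $M$ is called
{\it independent} if the map
\[
\ga{Q}^J\longrightarrow M,\qquad(\lambda_j)_{j\in J}\longmapsto\textstyle\sum_{j}\lambda_jw_j,
\]
on the direct product is injective.

\begin{thm}
\label{thm:twist}
There are a twisting $\sigma$ and elements $w_j\in\fm^{j+6}$, $j\geq1$, such that $(w_j)_{j\geq1}$ is
independent over $\ga{Q}$, where $Q=H(\sigma)/C$.
\end{thm}

\begin{proof}
Let $\sigma^{(0)}=\sigma^{(1)}$ be the trivial twisting, let $w^{(0)}$ be the zero sequence, and put $m_0=7$.
For $n\geq1$ we construct a twisting $\sigma^{(n)}$ of level $n$, a sequence $w^{(n)}=(w^{(n)}_j)_{j\geq1}$ in $R$ with
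$w_j^{(n)}=0$ for $j>n$, and an integer $m_n>m_{n-1}$, such that
\begin{itemize}
\item[(i)] $\sigma^{(n)}\equiv\sigma^{(n-1)}\pmod{\cN_{m_{n-1}}}$ and $w^{(n)}\equiv w^{(n-1)}\pmod{\fm^{m_{n-1}}}$;
\item[(ii)] the images of $w_1^{(n)},\ldots,w_n^{(n)}$ in $R/\fm^{m_n}$ are linearly independent over
$\F_p[\Gamma_n(\sigma^{(n)})]$.
\end{itemize}
Note that $m_{n-1}\geq n+6$. For $n\geq2$, Lemma~\ref{lem:lift} provides $\sigma^{(n)}$. For $n\geq 1$, Lemma~\ref{lem:free} then provides
$w^{(n)}$ satisfying (i) such that its first $n$ terms form a basis of a free $\F_p[\Gamma_n(\sigma^{(n)})]$-module.
This module is finite, so it meets $\fm^{m_n}$ trivially for large $m_n$. This gives (ii).

By (i), the maps $\sigma^{(n)}$ converge uniformly to a continuous map $\sigma$, and (T1)--(T3) pass to the limit.
Likewise $w_j^{(n)}$ converges to an element $w_j\in\fm^{m_{j-1}}\subseteq\fm^{j+6}$. For every $n$ one has
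\[
\sigma\equiv\sigma^{(n)}\pmod{\cN_{m_n}},\qquad w_j\equiv w_j^{(n)}\pmod{\fm^{m_n}}\quad(j\geq1).
\]
Hence $Q/\gamma_n(Q)=\Gamma_n(\sigma^{(n)})$, and $Q$ acts on $R/\fm^{m_n}$ through this finite group
by $\sigma^{(n)}$. Suppose that $\sum_j\lambda_jw_j=0$. Reducing modulo $\fm^{m_n}$ and using (ii), we see that
$\lambda_1,\ldots,\lambda_n$ vanish in $\F_p[Q/\gamma_n(Q)]$. As $n$ is arbitrary, all $\lambda_j$ are zero.
\end{proof}

\begin{rem}
\label{rem:dist}
The group $Q$ acts trivially on the graded module $\bigoplus_n\fm^n/\fm^{n+1}$, whose components have dimension $1$.
So the free submodule of Theorem~\ref{thm:twist} is invisible in the graded Lie algebra.
A graded module cannot contain a graded free submodule which grows faster than the module itself.
This is the point at which pro-$p$ groups escape the Hilbert series arguments of \cite{wei}.
\end{rem}

\section{Aspherical presentations}
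\label{s:asph}
We write $\Phi(X)$ for the Frattini subgroup of a pro-$p$ group $X$, and $\amalg$ for the free pro-$p$ product.
For profinite modules and completed tensor products see \cite{rz}. Two standard facts will be needed.

\begin{fact}
\label{fact:fox}
\textup{(a)} For a normal subgroup $Y$ of a pro-$p$ group $X$ there is an exact sequence of $\ga{X/Y}$-modules
\[
0\longrightarrow Y/\Phi(Y)\longrightarrow\ga{X/Y}\hot_XI_X\longrightarrow I_{X/Y}\longrightarrow0,
\]
in which the class of $y\in Y$ is mapped to $1\otimes(y-1)$.

\noindent
\textup{(b)} If $E=B\amalg F$, where $F$ is free of rank $d$, then
\[
I_E=(\ga{E}\hot_BI_B)\oplus(\ga{E}\hot_FI_F),\qquad I_F\simeq\ga{F}^d.
\]
\end{fact}

Indeed, (a) is part of the $Y$-homology sequence of $0\to I_X\to\ga{X}\to\F_p\to0$. Part (b) holds because $I_X$
represents the derivations of $X$, and a derivation of $B\amalg F$ is the same as a pair of derivations of $B$ and $F$.

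\subsection{A criterion for asphericity}
\label{ss:crit}
The following lemma is a pro-$p$ version of a lifting property studied by R.~Strebel (cf.\ \cite{str}).

\begin{lem}
\label{lem:inj}
Let $G$ be a pro-$p$ group, and let $\partial\colon\ga{G}^J\to\ga{G}^d$ be a homomorphism of left $\ga{G}$-modules.
For a normal subgroup $K$ of $G$ let $\partial_K\colon\ga{G/K}^J\to\ga{G/K}^d$ be the induced map.
If $\partial_K$ is injective for some $K$, then $\partial$ is injective.
\end{lem}

\begin{proof}
Let $K'\subseteq K''$ be normal subgroups of $G$ such that $K''/K'=\langle z\rangle$ has order $p$. Then $z$ is central in $G/K'$, and
$\ga{G/K'}$ is free over $\F_p[\langle z\rangle]$. The powers of $z-1$ thus define filtrations of length $p$ on the source and the target of
$\partial_{K'}$, and on each factor $\partial_{K'}$ induces a copy of $\partial_{K''}$.
So $\partial_{K'}$ is injective if $\partial_{K''}$ is. By induction on $|K:K\cap U|$, the map $\partial_{K\cap U}$ is injective for
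every open normal subgroup $U$ of $G$, and $\partial$ is the inverse limit of these maps.
\end{proof}

\begin{prop}
\label{prop:asph}
Let $H$ be a pro-$p$ group with an elementary abelian normal subgroup $C$, and put $Q=H/C$.
Let $E=B\amalg F$, where $F$ is free of finite rank $d$, and let $\pi\colon E\to H$ be a surjection with $\pi(B)=1$.
Let $(\rho_j)_{j\in J}$ be a sequence in $E$, finite or converging to $1$, such that the $\pi(\rho_j)$ lie in $C$ and are
independent over $\ga{Q}$. Let $N$ be the normal closure of the $\rho_j$, and put $G=E/N$. Then $B\to G$ is injective,
and there is an exact sequence of $\ga{G}$-modules
\begin{equation}
\label{eq:res}
0\longrightarrow\ga{G}^J\longrightarrow\ga{G}^d\longrightarrow\ga{G/B}\longrightarrow\F_p\longrightarrow0.
\end{equation}
\end{prop}

\begin{proof}
Put $\Lambda=\ga{G}$ and $M=\Lambda\hot_BI_B$. The $\rho_j$ define a surjection $\Lambda^J\to N/\Phi(N)$. So
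Fact~\ref{fact:fox} gives an exact sequence
\begin{equation}
\label{eq:pres}
\Lambda^J\xrightarrow{\ (\alpha,\partial)\ }M\oplus\Lambda^d\longrightarrow I_G\longrightarrow0.
\end{equation}
We claim that $\partial$ is injective. As $\pi(N)\subseteq C$, the map $\pi$ induces a surjection $G\to Q$, with kernel $K$ say.
Let $\kappa\colon E\to F$ be the retraction which kills $B$, so that $\pi=\pi\kappa$, and let $S=\ker(F\to Q)$.
The projection of $\ga{Q}\hot_EI_E$ onto its summand $\ga{Q}\hot_FI_F=\ga{Q}^d$ is induced by $\kappa$.
Hence $\partial_K$ maps the $j$-th basis vector to $1\otimes(\kappa(\rho_j)-1)$, and therefore factors as
\[
\ga{Q}^J\longrightarrow S/\Phi(S)\longrightarrow\ga{Q}^d.
\]
The second map is injective by Fact~\ref{fact:fox}(a). The first is injective because $\pi$ induces a homomorphism
of $\ga{Q}$-modules $S/\Phi(S)\to C$ which takes the classes of the $\kappa(\rho_j)$ to the independent elements $\pi(\rho_j)$.
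The claim now follows from Lemma~\ref{lem:inj}.

Consequently the image of $(\alpha,\partial)$ meets $M\oplus 0$ trivially, and $M\to I_G$ is injective.
Put $Y=B\cap N$. As $\Lambda$ is a non-zero free $\ga{B/Y}$-module, Fact~\ref{fact:fox}(a) identifies the kernel of
$M\to I_G$ with $\Lambda\hot_{B/Y}(Y/\Phi(Y))$, and this module vanishes only if $Y=\Phi(Y)$. So $Y=1$.
Dividing \eqref{eq:pres} by $M\simeq\Lambda I_B$ yields an exact sequence
\[
0\longrightarrow\Lambda^J\xrightarrow{\ \partial\ }\Lambda^d\longrightarrow I_G/\Lambda I_B\longrightarrow0,
\]
where $\Lambda I_B$ is the closed left ideal generated by $I_B$. Since $\Lambda/\Lambda I_B=\ga{G/B}$, this gives \eqref{eq:res}.
\end{proof}

\subsection{The embedding theorem}
\label{ss:main}
Fix $\sigma$ and $(w_j)$ as in Theorem~\ref{thm:twist}, and put $H=H(\sigma)$, $Q=H/C$.
By Proposition~\ref{prop:twist}(a) there is a surjection $\pi\colon F\to H$, where $F$ is the free pro-$p$ group of rank $15$,
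and there are elements
\[
v_j\in\gamma_{j+6}(F)\qquad\text{with}\qquad\pi(v_j)=1+w_je_{15}\in C.
\]
All subgroups of the finitely generated nilpotent group $F/\gamma_7(F)$ are finitely generated. So we may choose
$r_1,\ldots,r_k\in\ker(\pi)$ whose images generate the kernel of $F/\gamma_7(F)\to H/\gamma_7(H)$.

Let $B$ be a countably based pro-$p$ group. Choose a sequence $r_{k+1},r_{k+2},\ldots$ of generators of $B$ which is finite
if $B$ is finitely generated, and converges to $1$ otherwise. Let $J\subseteq\N$ be the set of indices of all the $r_j$, and define
\begin{equation}
\label{eq:G}
G_B=(B\amalg F)/\langle\!\langle\, r_jv_j\mid j\in J\,\rangle\!\rangle .
\end{equation}
The device of attaching independent tails to given relators goes back to E.~Rips (cf.\ \cite{rips}).
In his construction the tails are words in new generators. Here they are words in the old ones,
and this keeps the growth small.

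\begin{thm}
\label{thm:main}
The group $G=G_B$ is generated by the image of $F$, maps onto $Q$, contains $B$, and has the properties
\textup{(a)--(c)} of Theorem~A. Moreover, the Lie algebra $\bL=\bigoplus_n\gamma_n(G)/\gamma_{n+1}(G)$ satisfies \eqref{eq:bal}.
\end{thm}

\begin{proof}
The relators with $j>k$ show that $F\to G$ is surjective. Extend $\pi$ to $B\amalg F$ by $\pi(B)=1$.
Then $\pi(r_jv_j)=1+w_je_{15}$ for all $j\in J$. So $G$ maps onto $Q$. By Theorem~\ref{thm:twist} and
Proposition~\ref{prop:twist}(b), the hypotheses of Proposition~\ref{prop:asph} hold. Thus $B\subseteq G$, and
\eqref{eq:res} is exact with $d=15$.

(a) As $G$ maps onto $Q$, it is not analytic (cf.\ Prop.~\ref{prop:twist}(c)). All $v_j$ lie in $\gamma_7(F)$, and therefore
\[
G/\gamma_7(G)\simeq F/\langle\!\langle r_1,\ldots,r_k\rangle\!\rangle\gamma_7(F)\simeq H/\gamma_7(H).
\]
In particular, $G/\gamma_2(G)$ is elementary abelian. So $\bL$ is an $\F_p$-Lie algebra generated in degree $1$, and
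$\bL/\bL_{\geq7}\simeq\fg/\fg_{\geq7}$. Corollary~\ref{cor:width} gives $\dim(\bL_n)\leq 225$ and \eqref{eq:bal}.

(b) Let $A$ be the kernel of $\ga{G/B}\to\F_p$. By Shapiro's lemma there are exact sequences
\[
\Ext^{i-1}_{\ga{G}}(A,M)\longrightarrow H^i(G,M)\longrightarrow H^i(B,M)\longrightarrow\Ext^i_{\ga{G}}(A,M).
\]
By \eqref{eq:res}, $\Ext^i_{\ga{G}}(A,M)=0$ for $i\geq2$. So restriction is bijective for $i\geq3$, and
$\ccd(B)\leq\ccd(G)\leq\max\{2,\ccd(B)\}$. The non-trivial group $G$ has finite abelianization, so it is not free,
and $\ccd(G)\geq2$.

(c) If $B$ is finitely generated, then $J$ is finite, and the same exact sequence gives
$\dim H^2(G,\F_p)\leq|J|+\dim H^2(B,\F_p)$. A pro-$p$ group is finitely presented (resp.\ of type FP$_\infty$) if, and only if, its
$\F_p$-cohomology is finite in degrees $1$ and $2$ (resp.\ in each degree). Hence (c) follows from (b).
\end{proof}

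\section{Growth of pro-$p$ groups of type FP}
\label{s:growth}
For a finitely generated pro-$p$ group $U$ put $\ell_k(U)=\dim(D_k(U)/D_{k+1}(U))$. We use the following theorems of
S.A.~Jennings and Lazard (cf.\ \cite[Chap.~11 and 12]{ddms}).

\begin{fact}
\label{fact:laz}
One has
\[
\sum_{n\geq0}a_n(U)\,y^n=\prod_{k\geq1}\big(1+y^k+\cdots+y^{(p-1)k}\big)^{\ell_k(U)}.
\]
If $U$ is not $p$-adic analytic, then $\ell_k(U)\geq1$ for all $k\geq1$.
\end{fact}

\subsection{The growth of the groups $G_B$}
\label{ss:growth}
In this subsection $G=G_B$ and $\bL$ are as in Theorem~\ref{thm:main}. The next two propositions complete the proofs of
Corollaries~B and~C.

\begin{prop}
\label{prop:growth}
For every open subgroup $U$ of $G$ there are $c,c'>0$ such that $e^{c\sqrt n}\leq a_n(U)\leq e^{c'\sqrt n}$ for all large $n$.
In particular, $\boh(U)=1$.
\end{prop}

\begin{proof}
As $U$ is not analytic, Fact~\ref{fact:laz} shows that $a_n(U)$ is at least the number of partitions of $n$ into distinct parts.
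This gives the lower bound.

By \eqref{eq:bal}, $\gamma_{i+j+1}(G)\subseteq[\gamma_i(G),\gamma_j(G)]$ for all $i,j\geq1$. Choose $e$ with $\gamma_e(G)\subseteq U$.
By induction, $\gamma_{(e+1)n}(G)\subseteq\gamma_n(U)\subseteq D_n(U)$. As $G$ has finite width, there is a constant $b$ with
$\ell_1(U)+\cdots+\ell_n(U)\leq bn$ for all $n$. For $0<y<1$ the sequence $-\log(1-y^k)$ is decreasing. So summation by parts gives
\[
\log\sum_{n\geq0}a_n(U)y^n\leq-b\sum_{k\geq1}\log(1-y^k)=b\sum_{j\geq1}\frac{y^j}{j(1-y^j)}\leq\frac{b}{1-y}\sum_{j\geq1}\frac1{j^2}.
\]
Hence $\log a_n(U)\leq 2b/(1-y)-n\log y$, and the choice $y=1-n^{-1/2}$ gives the upper bound.
\end{proof}

In particular, $\sum_na_n(G)y^n$ is not a rational function. So for pro-$p$ groups of type FP there is no description
of this series by finitely many eigenvalues, as there is for graded Lie algebras in \cite{wei}.
For the subgroup growth we follow the method of Lubotzky and Shalev (cf.\ \cite{lush}).

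\begin{prop}
\label{prop:subgr}
If $U\subseteq G$ has index $p^m$, then $\gamma_{4m+3}(G)\subseteq[U,U]$. Moreover, there are $c,c'>0$ with
$n^{c\log n}\leq s_n(G)\leq n^{c'\log n}$ for all large $n$.
\end{prop}

\begin{proof}
The graded subalgebra $\gr(U)\subseteq\bL$ defined by $U$ has codimension $m$. So it contains $\bL_n$ for all but at most $m$
exceptional degrees $n$. Let $n\geq4m+3$. There are at least $4m+1$ pairs $(i,j)$ of positive integers with $i+j+1=n$,
and each exceptional degree lies in $\{i,i+1,j,j+1\}$ for at most four of them. By \eqref{eq:bal},
$\bL_n\subseteq[\gr(U),\gr(U)]$. This proves the first statement.

Thus $U$ has at most $p^{225(4m+2)}$ maximal subgroups. By induction, $G$ has at most $p^{450m^2}$ subgroups of index $p^m$,
which gives the upper bound. By Proposition~\ref{prop:twist}(c), $\gamma_m(Q)/\gamma_{2m}(Q)$ has at least $p^{(7m)^2}$ subgroups,
and their preimages in $G$ have index at most $p^{28m}$. This gives the lower bound.
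\end{proof}

\subsection{The cohomology of the dimension subgroups}
\label{ss:total}
Theorem~D rests on a weak form of G.~Carlsson's rank conjecture for complexes of bounded length.
For $p=2$, K.~VandeBogert has recently proved the sharp bound $2^m$ for the total homology (cf.\ \cite{vdb}).
For odd $p$ that bound fails by an example of S.B.~Iyengar and M.E.~Walker (cf.\ \cite{iw}).
The following proof, valid for all $p$, is modelled on M.~Hochster's canonical element argument (cf.\ \cite{hoch}).

\begin{prop}
\label{prop:carl}
Let $V$ be an elementary abelian $p$-group of rank $m$, and let $X_\bullet$ be a complex of finitely generated free $\F_p[V]$-modules
concentrated in degrees $0,\ldots,d$ with $H_0(X_\bullet)\simeq\F_p$. Put $s=\lfloor m/(d+1)^2\rfloor$.
Then $\dim H_i(X_\bullet)\geq p^s$ for some $i$.
\end{prop}

\begin{proof}
Suppose not. Then $s\geq1$. Write $V=V_0\times\cdots\times V_d$, where each $V_j$ contains a direct product
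$V_{j,0}\times\cdots\times V_{j,d}$ of groups of rank $s$. Let $\nu_{j,i}$ be the sum of the elements of $V_{j,i}$.
It spans the socle of $\F_p[V_{j,i}]$, so it annihilates every module of dimension less than $p^s$, and in particular $H_i(X_\bullet)$.
The element $\nu_j=\nu_{j,0}\cdots\nu_{j,d}$ of $A_j=\F_p[V_j]$ is non-zero and lies in the augmentation ideal.

Multiplication by $\nu_j$ on $X_\bullet$ is null-homotopic. Indeed, if a chain map $f\colon X_\bullet\to X_\bullet$ vanishes in degrees $<i$,
then $f_i$ takes values in the cycles and $\nu_{j,i}f_i$ takes values in the boundaries. As $X_i$ is free, $\nu_{j,i}f$ is homotopic
to a map which vanishes in degrees $\leq i$. Apply this for $i=0,\ldots,d$, starting with the identity.

Let $K^j_\bullet$ be the complex $\nu_j\colon A_j\to A_j$ in degrees $1$ and $0$. Let $Y^j_\bullet$ be a free $A_j$-resolution
of $\F_p$ with $Y^j_0=A_j$, and choose $u_j\in Y_1^j$ with $\partial u_j=\nu_j$. This defines a chain map
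$f^j\colon K^j_\bullet\to Y^j_\bullet$ which is the identity in degree $0$. Put $K_\bullet=\bigotimes_jK^j_\bullet$ and
$Y_\bullet=\bigotimes_jY^j_\bullet$, the tensor products being taken over $\F_p$.

The Koszul complex $K_\bullet$ is an iterated mapping cone of the $\nu_j$. So a map $\F_p[V]\to X_0$ representing
$1\in H_0(X_\bullet)$ extends to a chain map $K_\bullet\to X_\bullet$. There is also a chain map $X_\bullet\to Y_\bullet$
inducing the identity on $H_0$. As $Y_\bullet$ is a resolution, the composite is homotopic to $f=\bigotimes_jf^j$.
Since $X_{d+1}=0$, the map $f$ induces zero on $H_{d+1}$ after reduction modulo $(\nu_0,\ldots,\nu_d)$.

After this reduction the generator of $K_{d+1}$ is a cycle, and it is mapped to $u_0\otimes\cdots\otimes u_d$.
The class of $u_j$ in $H_1(Y^j_\bullet/\nu_jY^j_\bullet)$ is non-zero. For otherwise $\nu_j=\partial u_j\in\nu_jI_{V_j}$, and
$\nu_j=0$ because $I_{V_j}$ is nilpotent. By the K\"unneth formula the class of $u_0\otimes\cdots\otimes u_d$ is non-zero, a contradiction.
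\end{proof}

\begin{proof}[Proof of Theorem~D]
Suppose that $G$ is not analytic. The group $V=D_{\lceil n/2\rceil}(G)/D_n(G)$ is elementary abelian, and its rank is at least
$\lfloor n/2\rfloor$ by Fact~\ref{fact:laz}. Take a resolution of $\F_p$ of length $d$ by finitely generated free $\ga{G}$-modules.
Its $D_n(G)$-coinvariants form a complex of finitely generated free $\F_p[V]$-modules with homology $H_\bullet(D_n(G),\F_p)$.
So Proposition~\ref{prop:carl} gives the lower bound.

If $G$ is analytic, then it is torsion-free and of finite rank. Every open subgroup $U$ then has a uniform open normal subgroup
whose index is bounded independently of $U$ (cf.\ \cite[Chap.~3 and 4]{ddms}), and whose $\F_p$-cohomology has dimension $2^d$
(cf.\ \cite{laz}). The Hochschild--Serre spectral sequence bounds $\dim H^i(U,\F_p)$ for $i\leq d$ independently of $U$.
\end{proof}

\begin{rem}
Let $G=G_B$ with $B=1$. By \eqref{eq:res}, $G$ has Euler--Poincar\'e characteristic $k-14$, and $k\geq15$
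because $G$ has finite abelianization. Hence
\[
\dim H^2(U,\F_p)=(k-14)\,|G:U|+\dim H^1(U,\F_p)-1
\]
for every open subgroup $U$, whereas $\dim H^1(U,\F_p)=O(\log|G:U|)$ by Proposition~\ref{prop:subgr}.
So the exponential growth required by Theorem~D takes place entirely in degree $2$.
\end{rem}

Torsion-free analytic pro-$p$ groups are Poincar\'e duality groups (cf.\ \cite{laz}). The construction above
gives no control over duality, and it leaves the following question open.

\begin{ques}
Is every Poincar\'e duality pro-$p$ group of entropy $1$ a $p$-adic analytic group?
\end{ques}

\end{document}
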